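\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}_{\mathbb{T}^2}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Weyl sums and the skew-shift Schr\"odinger cocycle:\\ short elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han, Lemm and Schlag expanded the mean square norm of the zero-energy skew-shift transfer matrix in the coupling constant $\lam$. They showed that the $\lam^2$-coefficient equals $2n$, expressed the $\lam^4$-coefficient through quadratic Weyl sums, and proved two lower bounds of order $n^2$ for the resulting expression. We give short, self-contained proofs of all three results. The identities are read off from one scalar recursion. The two lower bounds follow, in a stronger form, from one estimate that uses only summation by parts, the modulus of a Gauss sum, and a count of fractions. No limit theorem or asymptotic expansion for theta sums is needed.
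\end{abstract}

\section{Introduction and main results}

How much randomness does a potential need in order to localize a quantum particle on $\Z$? A standard test case is the Schr\"odinger operator $(H\psi)_j=\psi_{j+1}+\psi_{j-1}+\lam v_j\psi_j$ with the \emph{skew-shift potential}
\begin{equation}\label{eq:v}
v_j(x,y)=2\cos\left(2\pi\left(\binom{j}{2}\om+jy+x\right)\right),\qquad \om,x,y\in[0,1].
\end{equation}
Its transfer matrices at energy $E$ are
\begin{equation}\label{eq:M}
M_n=A_n\cdots A_1,\qquad A_j=\begin{pmatrix}E-\lam v_j&-1\\1&0\end{pmatrix}.
\end{equation}
For irrational $\om$, the Lyapunov exponent $L(\lam,E)$ is the almost-sure limit of $\frac1n\log\Tr[M_n^*M_n]$. It is conjectured to be positive for every $\lam>0$, as it is for i.i.d.\ potentials. Herman's argument \cite{Her} gives positivity for $\lam>1$, and localization at large coupling was obtained in \cite{BGS}. For small coupling, see the numerical study \cite{KL}.

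Han, Lemm and Schlag \cite{HLS} tested the conjecture perturbatively at $E=0$. By Jensen's inequality, $L(\lam,0)>0$ forces the average of $\Tr[M_n^*M_n]$ over $(x,y)$ to grow exponentially in $n$. Growth like $\exp(C\lam^2n)$ suggests a $\lam^2$-coefficient of size $n$ and a $\lam^4$-coefficient of size $n^2$. The three main results of \cite{HLS} are exact formulae for these two coefficients, a probabilistic lower bound on the second of them, and an almost-sure lower bound along a subsequence.

This paper simplifies the proofs of all three.

\begin{itemize}
\item In \cite{HLS}, the formulae are extracted from a full expansion of the matrix product, by sorting the terms according to parity patterns and coinciding indices. We use a recursion for the \emph{increments} of the trace instead. At order $\lam^4$ it yields a single sum, whose average is the squared modulus of a single Weyl sum (Theorem \ref{thm:1}).

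\item In \cite{HLS}, the two lower bounds have separate proofs. One rests on the central limit theorem for theta sums \cite{JvH}. The other rests on the asymptotic expansions of \cite{FJK} and a Khinchin-type theorem. We replace all of these inputs by one elementary estimate (Theorem \ref{thm:2}). It contains the probabilistic bound, and it implies the almost-sure bound along \emph{any prescribed} subsequence (Theorem \ref{thm:3}).
\end{itemize}

The only non-elementary fact we quote is the Lebesgue density theorem. We make no claim about the conjecture itself.

Section 2 contains the statements and a comparison with earlier work. Sections 3, 4 and 5 contain the proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}, in this order.

\section{Main results}

\subsection{Setup}
From now on $E=0$. We write $e[t]=\exp(2\pi it)$, we let $\E$ be the integral over $(x,y)\in[0,1]^2$, and $|A|$ denotes the Lebesgue measure of a set $A\subset\R$. The coefficients $\al_2,\al_4$, which depend on $n$ and $\om$, are defined by
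$$
\E\big[\Tr[M_n^*M_n]\big]=2+\al_2\lam^2+\al_4\lam^4+\ldots
$$
(The left-hand side is an even polynomial in $\lam$; see Section \ref{ssect:rec}.) The relevant Weyl sums are
$$
S_m(\om):=\sum_{j=1}^m e[\om(j^2-j)],\qquad S_0(\om):=0.
$$

\subsection{Identities for $\al_2$ and $\al_4$}

\begin{thm}[First main result]\label{thm:1}
For all $\om\in[0,1]$ and all integers $n\geq1$,
\begin{align}
\label{eq:al2}\al_2&=2n,\\
\label{eq:al4}\al_4&=4\sum_{m=1}^{\lfloor n/2\rfloor}|S_m(\om)|^2+4\sum_{m=1}^{\lfloor (n-1)/2\rfloor}|S_m(\om)|^2.
\end{align}
\end{thm}

This is exactly the first main result of \cite{HLS}.

\subsection{Lower bounds on quadratic Weyl sums}
Formula \eqref{eq:al4} gives $\al_4\geq 8Z_{\lceil n/2\rceil}(\om)^2$, where
$$
Z_n(\om):=\left(\sum_{m=1}^{n-1}|S_m(\om)|^2\right)^{1/2}.
$$
We therefore look for frequencies at which $Z_n^2$ is at least of order $n^2$. For an integer $K\geq1$, set
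$$
\Om_{n,K}:=\left\{\om\in[0,1]\;:\;Z_n(\om)^2\geq\frac{K}{288}\,n^2\right\}.
$$

\begin{thm}[Second main result]\label{thm:2}
For every integer $K\geq1$ and every interval $I\subset[0,1]$,
\begin{equation}\label{eq:local}
\liminf_{n\to\infty}|\Om_{n,K}\cap I|\geq\frac{3}{128K^2}\,|I|.
\end{equation}
In particular, let $C_0=1/288$ and $\delta=1/43$. Then for all sufficiently large $n$, the inequality
$$
\sum_{m=1}^{n-1}|S_m(\om)|^2\geq C_0n^2
$$
holds on a subset of $[0,1]$ of measure at least $\delta$.
\end{thm}

\begin{rmk}[The constants]
The last assertion is the second main result of \cite{HLS}. The constants given there are $C_0=c^2(\sqrt2-1)^2/64$ and $\delta=c^2(\sqrt2-1)^2/8$, where
$$
c=\lim_{m\to\infty}m^{-1/2}\int_0^1\Big|\sum_{j=1}^m e[\om j^2]\Big|\,d\om .
$$
Cauchy--Schwarz gives $c\leq1$, so those constants are below $1/373$ and $1/46$, respectively. Theorem \ref{thm:2} improves both.
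\end{rmk}

Since \eqref{eq:local} holds in every interval and for every $K$, it has an almost-sure consequence.

\begin{thm}[Third main result]\label{thm:3}
Let $n_1<n_2<\ldots$ be any sequence of positive integers. For Lebesgue almost every $\om\in[0,1]$,
$$
\limsup_{i\to\infty}\frac1{n_i^2}\sum_{m=1}^{n_i-1}|S_m(\om)|^2=\infty.
$$
In particular, for almost every $\om$, we have $\sum_{m=1}^{n}|S_m(\om)|^2\geq2n^2$ for infinitely many $n$.
\end{thm}

\begin{rmk}
The last assertion is the third main result of \cite{HLS}. For a prescribed sequence $(n_i)$, the corollary to the second main result of \cite{HLS} bounds the $\limsup$ below by $C_0$ on a set of measure at least $\delta$. Theorem \ref{thm:3} contains this corollary as well.
\end{rmk}

\subsection{Discussion of the method and earlier work}
Evolving the squares and products of solutions, instead of the solutions themselves, is a standard way to compute second moments of transfer matrices; see, e.g., \cite{Mol,GI}. Lemma \ref{lm:rec} is the form this idea takes at zero energy.

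The study of quadratic Weyl sums through rational approximation goes back to Hardy and Littlewood \cite{HL}. It also underlies the almost-sure bound in \cite{HLS}, by way of \cite{FJK}. Chen and Shparlinski \cite{CS} produce large Weyl sums from complete rational sums by summation by parts. In that argument the error is controlled by a bound for incomplete sums, which costs a logarithm, and we cannot afford such a loss.

The simplification here comes from never estimating an individual $S_m$. The quantity $Z_n$ is the Euclidean norm of the whole path $(S_m)_{m<n}$, and the error in summation by parts is bounded by this same norm. Hence $Z_n$ changes by at most a constant factor when $\om$ moves by $O(n^{-2})$. This is Lemma \ref{lm:stab}, the $\ell^2$ version of an estimate of Chen, Kerr and Shparlinski for $\max_{m\leq n}|S_m|$ \cite[Lemma 3.1 and Corollary 3.2]{CKS}. At a fraction with odd denominator, the path is translated by a Gauss sum after each period, so its norm is large whatever happens within a period.

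The passage from a measure bound in every interval to full measure is a classical step in metric number theory. It is applied to Weyl sums in \cite{CKMS}, where in the quadratic case the linear coefficient is also taken to be generic. Much finer information on quadratic Weyl sums with rational parameters, such as their limit laws, is available from homogeneous dynamics \cite{CO}. None of the results mentioned in this subsection is used below.

\section{Proof of the identities in Theorem \ref{thm:1}}

\subsection{A recursion for the trace}\label{ssect:rec}
Let $M_0$ be the identity matrix, and for $n\geq 1$ put
$$
D_n:=\Tr[M_n^*M_n]-\Tr[M_{n-1}^*M_{n-1}].
$$
Define $\sigma_0:=1$ and $\sigma_d:=2(-1)^d$ for $d\geq1$.

\begin{lm}\label{lm:rec}
For any real potential $(v_j)$ and all $n\geq1$,
\begin{equation}\label{eq:rec}
D_n=\lam^2\sum_{j=1}^n\sigma_{n-j}\,v_jv_n\Bigg(1+\sum_{\substack{1\leq k<j\\ j-k\ \mathrm{odd}}}D_k\Bigg).
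\end{equation}
\end{lm}

\begin{proof}
By \eqref{eq:M}, the two rows of $M_n$ are $u_{n+1}$ and $u_n$, where the vectors $u_n\in\R^2$ are given by
\begin{equation}\label{eq:u}
u_0=(0,1),\qquad u_1=(1,0),\qquad u_{n+1}+u_{n-1}=-\lam v_nu_n.
\end{equation}
Hence $D_n=|u_{n+1}|^2-|u_{n-1}|^2$, and the bracket in \eqref{eq:rec} telescopes to $|u_j|^2$.

Let $C_n:=u_{n+1}\cdot u_n$, so that $C_0=0$. Take the scalar product of the last equation in \eqref{eq:u} first with $u_n$ and then with $u_{n+1}-u_{n-1}$. This gives
$$
C_n+C_{n-1}=-\lam v_n|u_n|^2,\qquad D_n=-\lam v_n(C_n-C_{n-1}).
$$
The first equation is solved by $C_n=-\lam\sum_{j=1}^n(-1)^{n-j}v_j|u_j|^2$. Substituting into the second, we get $D_n=\lam^2\sum_{j=1}^n\sigma_{n-j}v_jv_n|u_j|^2$, which is \eqref{eq:rec}.
\end{proof}

By induction, $D_n$ is a polynomial in $\lam^2$ without constant term. Inserting \eqref{eq:rec} into itself once, we find $D_n=\lam^2F_n+\lam^4G_n+O(\lam^6)$ with
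\begin{equation}\label{eq:FG}
F_n=\sum_{j=1}^n\sigma_{n-j}\,v_jv_n,\qquad
G_n=\sum_{\substack{1\leq l\leq k<j\leq n\\ j-k\ \mathrm{odd}}}\sigma_{n-j}\sigma_{k-l}\,v_lv_kv_jv_n.
\end{equation}

\subsection{Proof of formulae \eqref{eq:al2} and \eqref{eq:al4}}
It suffices to show that
\begin{equation}\label{eq:incr}
\E[F_n]=2,\qquad \E[G_n]=4\,|S_{\lfloor n/2\rfloor}(\om)|^2,
\end{equation}
because summing these increments over $1,\ldots,n$ gives \eqref{eq:al2} and \eqref{eq:al4}.

Write $v_j=z_j+\bar z_j$ with $z_j=e[\binom j2\om+jy+x]$. A product of $z$'s and $\bar z$'s has mean zero unless there are equally many of each (integrate over $x$) and the two groups have the same index sum (integrate over $y$). Thus $\E[v_jv_n]$ is $2$ for $j=n$ and $0$ otherwise, and so $\E[F_n]=2$.

Now consider a term of $G_n$. For its mean to be non-zero, the indices $l\leq k<j\leq n$ must split into two pairs with equal sums. The equation $l+k=j+n$ is impossible, and $l+j=k+n$ forces $l=k$ and $j=n$. The remaining equation is $l+n=k+j$. In every case, therefore, $k-l=n-j$. The triples $(l,k,j)$ in \eqref{eq:FG} with this property correspond bijectively to the pairs of integers $1\leq b\leq a\leq\lfloor n/2\rfloor$, via
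$$
n-l=2a-1,\qquad j-k=2b-1,\qquad k-l=n-j=a-b.
$$
Since $l+n=k+j$, we have
$$
\binom l2+\binom n2-\binom k2-\binom j2=\frac{(n-l)^2-(j-k)^2}{4}=(a^2-a)-(b^2-b).
$$
So $z_l\bar z_k\bar z_jz_n=\zeta_a\bar\zeta_b$, where $\zeta_a:=e[\om(a^2-a)]$.

If $a=b$, the term has weight $\sigma_0^2=1$ and mean $\E[v_k^2v_n^2]=4$. If $a>b$, it has weight $\sigma_{a-b}^2=4$. Only the pairing $l+n=k+j$ contributes in this case, so the mean is $2\,\mathrm{Re}(\zeta_a\bar\zeta_b)$. Altogether,
$$
\E[G_n]=4\sum_{a=1}^{\lfloor n/2\rfloor}1+8\,\mathrm{Re}\sum_{1\leq b<a\leq\lfloor n/2\rfloor}\zeta_a\bar\zeta_b
=4\,\Bigg|\sum_{a=1}^{\lfloor n/2\rfloor}\zeta_a\Bigg|^2.
$$
This is \eqref{eq:incr}, and Theorem \ref{thm:1} follows.\qed

\section{Proof of the probabilistic lower bound (Theorem \ref{thm:2})}

\subsection{Reduction to three lemmas}
The lemmas say that $Z_n$ is large at fractions with odd denominator, that it stays large nearby, and that there are many such fractions.

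\begin{lm}\label{lm:gauss}
Let $K\geq 1$ be an integer, and let $p/q$ be a reduced fraction with $q$ odd and $1\leq q\leq n/(2K)$. Then $Z_n(p/q)^2\geq Kn^2/32$.
\end{lm}

\begin{lm}\label{lm:stab}
For all $\om,\om'\in\R$, we have $Z_n(\om')\leq\big(1+8n^2|\om'-\om|\big)Z_n(\om)$.
\end{lm}

\begin{lm}\label{lm:count}
Let $I\subset[0,1]$ be an interval, and let $N(Q)$ be the number of reduced fractions $p/q\in I$ with $q$ odd and $1\leq q\leq Q$. Then $N(Q)\geq\frac3{16}|I|Q^2-O(Q\log Q)$ as $Q\to\infty$.
\end{lm}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $Q=n/(2K)$ and $r=1/(4n^2)$. Let $p/q$ be one of the fractions counted by $N(Q)$. If $|\om-p/q|<r$, then Lemmas \ref{lm:stab} and \ref{lm:gauss} give
$$
Z_n(\om)^2\geq\frac19Z_n(p/q)^2\geq\frac{K}{288}\,n^2.
$$
Distinct fractions with denominators at most $n$ are at least $n^{-2}$ apart, so the intervals $(p/q-r,p/q+r)$ are disjoint. The part of their union outside $I$ has measure at most $2r$. By Lemma \ref{lm:count},
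$$
|\Om_{n,K}\cap I|\geq2r\big(N(Q)-1\big)\geq\frac1{2n^2}\cdot\frac3{16}\,|I|\,\frac{n^2}{4K^2}-o(1)=\frac{3|I|}{128K^2}-o(1).
$$
This is \eqref{eq:local}. For the last assertion, take $K=1$ and $I=[0,1]$, and note that $3/128>1/43$.
\end{proof}

\subsection{Proof of Lemmas \ref{lm:gauss}, \ref{lm:stab} and \ref{lm:count}}

\begin{proof}[Proof of Lemma \ref{lm:gauss}]
Abbreviate $S_m=S_m(p/q)$. The summands are $q$-periodic, and $2p$ is invertible modulo $q$. Hence
$$
|S_q|^2=\sum_{d\bmod q}e\left[\frac{p(d^2-d)}q\right]\sum_{j\bmod q}e\left[\frac{2pdj}q\right]=q.
$$
Let $t=\lfloor n/(2q)\rfloor\geq K$ and $h=tq$, so that $n/4\leq h\leq n/2$. Periodicity gives $S_{m+h}-S_m=tS_q$ for every $m\geq0$. Therefore
$$
Z_n(p/q)^2\geq\sum_{m=0}^{h-1}\big(|S_m|^2+|S_{m+h}|^2\big)\geq h\,\frac{|tS_q|^2}2=\frac{th^2}2\geq\frac{Kn^2}{32}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:stab}]
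Let $\beta=\om'-\om$ and $w_j=e[\beta(j^2-j)]$, so that $|w_j-w_{j+1}|\leq4\pi j|\beta|$. Summation by parts gives
$$
S_m(\om')=w_mS_m(\om)+\sum_{j=1}^{m-1}(w_j-w_{j+1})S_j(\om).
$$
We apply Cauchy--Schwarz to the last sum, using $\sum_{j<n}j^2\leq n^3/3$ and $4\pi/\sqrt3<8$. For $1\leq m<n$, this yields
$$
|S_m(\om')|\leq|S_m(\om)|+8|\beta|\,n^{3/2}Z_n(\om).
$$
Now take the $\ell^2$-norm over $1\leq m<n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:count}]
Let $P(Q)$ count all pairs of integers $(p,q)$, coprime or not, with $q$ odd, $1\leq q\leq Q$ and $p/q\in I$. Each $q$ admits $q|I|+O(1)$ values of $p$, so $P(Q)=\frac14|I|Q^2+O(Q)$ for all real $Q\geq1$. A pair that is not coprime is $d$ times a pair counted by $P(Q/d)$, for some odd $d$ with $3\leq d\leq Q$. Hence
$$
N(Q)\geq P(Q)-\sum_{\substack{3\leq d\leq Q\\ d\ \mathrm{odd}}}P(Q/d)
\geq\frac{|I|Q^2}4\Bigg(1-\sum_{i\geq1}\frac1{(2i+1)^2}\Bigg)-O(Q\log Q).
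$$
The last series is at most $\sum_{i\geq1}\frac1{4i(i+1)}=\frac14$.
\end{proof}

\section{Proof of the almost-sure lower bound (Theorem \ref{thm:3})}

We use the Lebesgue density theorem in the following form: if $A\subset\R$ is measurable, then at almost every $\om\notin A$ we have $|A\cap[\om-r,\om+r]|/(2r)\to0$ as $r\downarrow0$.

Fix an integer $K\geq1$, and let $A_K$ be the set of $\om$ that lie in $\Om_{n_i,K}$ for infinitely many $i$. By continuity of the measure and Theorem \ref{thm:2}, every interval $I\subset[0,1]$ satisfies
$$
|A_K\cap I|=\lim_{s\to\infty}\Bigg|\bigcup_{i\geq s}\Om_{n_i,K}\cap I\Bigg|\geq\liminf_{n\to\infty}|\Om_{n,K}\cap I|\geq\frac3{128K^2}\,|I|.
$$
Thus $A_K$ does not have density zero at any point of $(0,1)$, and so it has full measure in $[0,1]$. The intersection $\bigcap_{K\geq1}A_K$ then has full measure too, and $\limsup_{i}Z_{n_i}(\om)^2/n_i^2=\infty$ for every $\om$ in it. Taking $n_i=i$ gives the last assertion of Theorem \ref{thm:3}.\qed

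\end{document}
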